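\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\deq}{\coloneqq}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\tr}{\mathsf{T}}

\title{Treelike structures in dense digraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mycroft and Naia proved that digraphs of order $n$ with minimum semidegree
at least $n/2+o(n)$ contain all orientations of a large class of spanning
treelike graphs. We give a short proof of their theorem, which avoids the
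regularity method and quotes only Hall's theorem and Azuma's inequality.
The proof also shows that their hypothesis on bare paths or leaves can be
dropped, and that the maximum degree may be a small power of~$n$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In 1995, Koml\'os, S\'ark\"ozy and Szemer\'edi confirmed a conjecture of
Bollob\'as by showing that a minimum degree slightly above $n/2$ forces all
spanning trees of bounded degree.

\begin{theorem}[\cite{KSS}]\label{t:KSS}
Fix $\alpha>0$ and $\Delta$, and let $n$ be large. Then each $n$-vertex tree
of maximum degree at most $\Delta$ is a subgraph of each $n$-vertex graph of
minimum degree at least $(1/2+\alpha)n$.
\end{theorem}

Mycroft and Naia~\cite{MN} extended this to digraphs $G$, using the minimum
semidegree $\delta^0(G)$, which is the smallest indegree or outdegree in~$G$.
Their main theorem, stated next, goes well beyond trees. In it, a path is
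called \emph{bare} if its internal vertices have degree two.

\begin{theorem}[{\cite[Theorem~4]{MN}}]\label{t:MN}
Let $1/n\ll\lambda\ll\alpha$. Start with a graph $Q_0$ on at most $n^{0.99}$
vertices, and repeatedly append leaves and subdivide edges, subdividing every
edge of $Q_0$ at least once. Suppose that the resulting graph $Q$ has order
$n$ and $\Delta(Q)\le\exp(\sqrt{\log n})$. Then a digraph $G$ with
$\delta^0(G)\ge(1/2+\alpha)|G|$ contains all orientations of $Q$, provided
that either
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $|G|\ge(1+\alpha)n$, or
\item $|G|=n$, and $Q$ has $\lambda n$ vertex-disjoint bare paths of order
$7$ or $\lambda n$ vertex-disjoint edges incident to leaves.
\end{enumerate}
\end{theorem}

We give a short proof of the following stronger statement. Recall that a
graph is \emph{$2$-degenerate} if its vertices can be ordered so that each
has at most two earlier neighbours.

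\begin{theorem}\label{t:main}
For every $\alpha>0$ there exists $C$ such that the following holds whenever
$\Delta\ge2$, $f\ge1$ and $n\ge f\Delta^C$. Let $Q$ be a $2$-degenerate graph
with $|Q|\le n$ and $\Delta(Q)\le\Delta$ which can be made a forest by
deleting at most $f$ vertices. Then every digraph $G$ of order $n$ with
$\delta^0(G)\ge(1/2+\alpha)n$ contains every orientation of~$Q$.
\end{theorem}

In particular, the bare paths and leaves in Theorem~\ref{t:MN} are not
needed, and the bound on $\Delta(Q)$ may be relaxed to $n^c$ for some
$c=c(\alpha)>0$. Theorem~\ref{t:main} also contains the version of
Theorem~\ref{t:MN} for $2$-degenerate graphs given in~\cite[Section~4]{MN}.

The only earlier proof of Theorem~\ref{t:MN} that we know of is the original
one. It applies the regularity lemma, allocates vertices to clusters in two
random phases, rebalances the allocation, runs an embedding algorithm, and
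finishes in superregular pairs. For trees there are other proofs.
Kathapurkar and Montgomery~\cite{KM} avoid regularity and allow maximum
degree $cn/\log n$, a range which we do not reach. Ara\'ujo, Santos and
Stein~\cite{AraujoSS} use the regularity and blow-up lemmas to embed trees of
bounded degree in robust outexpanders. Neither result covers graphs $Q$ with
cycles.

Section~\ref{s:ideas} describes the argument and the origins of its
ingredients. Section~\ref{s:aux} proves three lemmas, and
Section~\ref{s:proof} deduces Theorems~\ref{t:MN} and~\ref{t:main}.

\section{Key proof ideas}\label{s:ideas}

We greedily embed a small set $S$ whose removal breaks $Q$ into small trees.
We then embed these trees one after another, each by a branching random walk
on the unused vertices of~$G$. The transition matrix is doubly stochastic, so
a vertex far from $S$ has an almost uniform image. Hence the proportion of
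unused vertices lying in any given neighbourhood is almost a martingale, and
the semidegree condition survives until only about $\eps n$ vertices remain.
Each remaining vertex $x$ of $Q$ is inserted by a switch: we move an embedded
vertex $y$ of degree at most two to an unused vertex of $G$, and give $x$ the
place that $y$ has vacated.

These devices have been used before. Mycroft and Naia~\cite{MN} also begin by
embedding a small set greedily, and they use the mixing of a random walk (in
a reduced digraph) far from that set. Repeated short walks guided by a
perfect fractional matching go back to Cuckler and Kahn~\cite{CK}. Glock,
Gould, Joos, K\"uhn and Osthus~\cite{GGJKO} obtained suitable weights from a
uniformly random perfect matching, and Lemma~\ref{l:matrix} is a digraph form
of their construction. Closest to our random process is the work of Joos and
Schrodt~\cite{JS}, who count oriented spanning trees using branching walks of
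this kind, and who rely on~\cite{KM} to complete their embeddings. The final
switch comes from work on randomly perturbed graphs~\cite{BHKMPP,BMPP}, and
is also used in~\cite{KM}.

Three features of the way we combine them keep the proof short. First, we
need no concentration within a tree: expectations suffice, because Azuma's
inequality is applied across the trees. Second, an edge to $S$ merely
restricts one step of a walk to a set containing at least half of the unused
vertices. A tree may have any number of such edges, so cycles of $Q$ need no
special treatment. Third, the walks themselves create the switches. Thus
there is no absorber to build, no set to reserve, and no case distinction
between leaves and bare paths.

\section{Auxiliary concepts and results}\label{s:aux}

We write $|G|$ for the order of $G$, and $u\to v$ for an edge directed from
$u$ to~$v$. A \emph{neighbourhood} in a digraph $G$ is an outneighbourhood
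$N_G^+(v)$ or an inneighbourhood $N_G^-(v)$ of some vertex~$v$. Degrees,
distances and components of an oriented graph refer to its underlying graph.
A \emph{homomorphism} is a map of vertices which preserves edges and their
directions, and an \emph{embedding} is an injective homomorphism. By $a\ll b$
we mean that $a$ is sufficiently small in terms of~$b$; constants in such
hierarchies lie in $(0,1)$.

\subsection{Trees and forests}

The first lemma supplies the set $S$.

\begin{lemma}\label{l:cut}
Let $\Delta,s\ge1$, let $Q$ be a graph of order $n$ with
$\Delta(Q)\le\Delta$, and let $X\subseteq V(Q)$ be such that $Q-X$ is a
forest. Then there is a set $S\subseteq V(Q)$ with $|S|\le3\Delta(|X|+n/s)$
such that every component of $Q-S$ is a tree of order at most $s$, and every
vertex outside $S$ has at most one neighbour in~$S$.
\end{lemma}

\begin{proof}
Root each component of $Q-X$, and count each vertex among its own
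descendants. While some vertex has more than $s$ descendants, select such a
vertex as far as possible from its root, and discard its descendants. At most
$n/s$ vertices are selected. Add them to $X$ to form $X'$. Then $F\deq Q-X'$
is a forest whose components have order at most~$s$.

Let $A$ be the set of vertices of $F$ with a neighbour in $X'$, so
$|A|\le\Delta|X'|$. While some vertex of $F-A$ has at least two neighbours in
$A$, add it to~$A$. Since $F$ is a forest, each addition reduces the number
of components of $F[A]$, so $|A|$ at most doubles. Now take
$S\deq X'\cup A$.
\end{proof}

\subsection{Estimates and bounds}

For a random process which runs in steps, let $\bbe_i$ denote expectation
conditional on the steps before step~$i$. We use Azuma's inequality in the
following form.

\begin{theorem}[\cite{Azuma}; see also {\cite[Theorem~2.25]{JLR}}]
\label{t:azuma}
Suppose that, for $1\le i\le j$, the random variable $Z_i$ is determined by
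the first $i$ steps and satisfies $|Z_i|\le b$. Then for all $a>0$,
\[
 \bbp\Bigl(\Bigl|\sum_{i\le j}(Z_i-\bbe_iZ_i)\Bigr|\ge a\Bigr)
 \le2\exp\Bigl(-\frac{a^2}{8jb^2}\Bigr).
\]
\end{theorem}

\subsection{Transition matrices}

A square matrix is \emph{doubly stochastic} if its entries are nonnegative
and each row and column sums to~$1$.

\begin{lemma}\label{l:matrix}
Let $\eta>0$, and let $D$ be a digraph of order $m\ge2/\eta$ with
$\delta^0(D)\ge(1/2+\eta)m$. Then there is a doubly stochastic matrix $W$,
indexed by $V(D)$, such that $\eta/m\le W(u,v)\le2/(\eta m)$ if $u\to v$, and
$W(u,v)=0$ otherwise.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of permutations $\pi$ of $V(D)$ with $u\to\pi(u)$ for
all~$u$. By Hall's theorem, a bipartite graph with classes of size $m$ and
minimum degree at least $m/2$ has a perfect matching, so $\Pi$ is nonempty.
Let $W(u,v)$ be the proportion of $\pi\in\Pi$ with $\pi(u)=v$. Then $W$ is
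doubly stochastic and vanishes on non-edges.

Fix $u$ and distinct $v,v'\in N_D^+(u)$. Given $\pi\in\Pi$ with $\pi(u)=v$,
put $u'\deq\pi^{-1}(v')$. At least $2\eta m-2\ge\eta m$ vertices
$a\notin\{u,u'\}$ satisfy both $a\to v$ and $u'\to\pi(a)$. For each such $a$,
reassigning
\[
 u\mapsto v',\qquad u'\mapsto\pi(a),\qquad a\mapsto v
\]
turns $\pi$ into some $\pi'\in\Pi$ with $\pi'(u)=v'$. The pair $(\pi',u')$
determines $(\pi,a)$, so $\eta m\,W(u,v)\le m\,W(u,v')$. Thus the entries
$W(u,v)$ with $v\in N_D^+(u)$ are within a factor $1/\eta$ of one another.
Their average lies between $1/m$ and $2/m$, and the bounds follow.
\end{proof}

\subsection{Random embeddings of small trees}

In the next lemma, part~\ref{i:uniform} will preserve the semidegree
condition, and part~\ref{i:switch} will provide the switches.

\begin{lemma}\label{l:walk}
Suppose that $1/m,1/r\ll\xi,\eta$. Let $D$ be a digraph of order $m$ with
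$\delta^0(D)\ge(1/2+\eta)m$, and let $T$ be an oriented tree with
$|T|\le m^{1/3}$. Give each $x\in V(T)$ a list $L(x)\subseteq V(D)$ of size
at least $m/2$, and call $y\in V(T)$ \emph{free} if $L(x)=V(D)$ for all $x$
at distance at most $2r$ from~$y$. Then there is a random embedding $\varphi$
of $T$ in $D$, with $\varphi(x)\in L(x)$ for all $x$, such that the following
hold for every free vertex $y$ and every $A\subseteq V(D)$.
\begin{enumerate}
\item\label{i:uniform}
$\bbp(\varphi(y)\in A)\le|A|/m+\xi$.
\item\label{i:switch}
If $y$ has degree at most two, $|A|\ge2\eta m$, and $A_z\subseteq V(D)$ has
size at least $m/2$ for each neighbour $z$ of $y$, then
\[
 \bbp\bigl(\varphi(y)\in A\text{ and }\varphi(z)\in A_z
 \text{ for each neighbour $z$ of $y$}\bigr)\ge\eta^5-\xi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W$ from Lemma~\ref{l:matrix}. A set of at least $m/2$ vertices meets
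each neighbourhood in at least $\eta m$ vertices, so
\begin{equation}\label{e:half}
 \text{any $m/2$ or more entries of a row or column of $W$ have sum at least
 $\eta^2$.}
\end{equation}
Root $T$ arbitrarily. For a vertex $x$ with parent $p$, put $M_x\deq W$ if
$p\to x$, and $M_x\deq W^\tr$ otherwise. Define a random homomorphism
$\psi\colon T\to D$, treating parents before children, as follows. Map the
root to a uniformly random vertex of its list. Map a vertex $x$ with parent
$p$ to $v\in L(x)$ with probability proportional to $M_x(\psi(p),v)$.

By~\eqref{e:half}, whatever the earlier choices, each choice takes any given
value with probability at most $2/(\eta^3m)$. So $\psi$ fails to be injective
with probability at most $|T|^2/(\eta^3m)\le\xi/2$. Let $\varphi$ be $\psi$
conditioned on being injective. This conditioning changes the probability of
any event by at most $\xi/2$, so it suffices to prove \ref{i:uniform}
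and~\ref{i:switch} for $\psi$, with $\xi/2$ in place of~$\xi$.

Let $J$ be the $m\times m$ matrix with all entries $1/m$. If
$M,M'\in\{W,W^\tr\}$, then each column of $M'$ has at least $m/2$ entries
which are at least $\eta/m$, so by~\eqref{e:half} all entries of $MM'$ are at
least $\eta^3/m$. That is, $MM'=\eta^3J+(1-\eta^3)B$ with $B$ doubly
stochastic. Since $JB=BJ=J$ for every doubly stochastic $B$, a product of
$2r$ matrices from $\{W,W^\tr\}$ equals $(1-\theta)J+\theta B'$, where $B'$
is doubly stochastic and $\theta\deq(1-\eta^3)^r\le\xi/2$. Consequently, if
$x$ is the free vertex $y$ or its parent, then
\begin{equation}\label{e:mix}
 \bbp(\psi(x)=v)\ge(1-\xi/2)/m\qquad\text{for all }v\in V(D).
\end{equation}
Indeed, if $x$ has an ancestor at distance $2r$, then the lists do not
restrict the $2r$ steps from that ancestor to $x$, so these steps are
described by such a product. Otherwise all lists on the path from the root to
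$x$ equal $V(D)$, and $\psi(x)$ is exactly uniform. Summing~\eqref{e:mix}
over $v\notin A$, with $x=y$, gives~\ref{i:uniform}.

For~\ref{i:switch}, fix $v\in A$. If $y$ is the root, then
$\bbp(\psi(y)=v)=1/m$ and $y$ has at most two children. If $y$ has a parent
$p$, then it has at most one child, and \eqref{e:half} and~\eqref{e:mix} give
\[
 \bbp\bigl(\psi(p)\in A_p,\ \psi(y)=v\bigr)
 =\sum_{u\in A_p}\bbp(\psi(p)=u)\,M_y(u,v)\ge\frac{\eta^2}{2m}.
\]
Given these choices, each child $z$ of $y$ independently lands in $A_z$ with
probability at least $\eta^2$, by~\eqref{e:half}. So in both cases, with
probability at least $\eta^4/(2m)$ we have $\psi(y)=v$ and $\psi(z)\in A_z$
for all neighbours $z$ of~$y$. Summing over $v\in A$ gives at least $\eta^5$.
\end{proof}

\section{Proof of Theorems~\ref{t:MN} and~\ref{t:main}}\label{s:proof}

The graph $Q$ in Theorem~\ref{t:MN} is a subdivision of $Q_0$ with trees
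hanging from it. The set $V(Q_0)$ is independent in $Q$, and deleting it
leaves a forest. To see that $Q$ is $2$-degenerate, list $V(Q_0)$, then the
other vertices of the subdivision, and then the hanging trees, with parents
before children. For $f=n^{0.99}$, $\Delta=\exp(\sqrt{\log n})$ and large $n$
we have $|G|\ge n\ge f\Delta^C$. So both parts of Theorem~\ref{t:MN} follow
from Theorem~\ref{t:main}, applied with $|G|$ in place of~$n$.

We now prove Theorem~\ref{t:main}. Put $\eta\deq\alpha/2$, and choose $\eps$
and integers $r,C$ with
\[
 1/C\ll1/r\ll\eps\ll\eta.
\]
Note that $n\ge2^C$ is large. By adding isolated vertices we may assume that
$|Q|=n$. Fix an orientation of~$Q$.

\subsection{Anatomy of the treelike structure}

Let $S$ be given by Lemma~\ref{l:cut} with $s=n^{1/4}$ and $|X|\le f$. Call a
vertex of $Q$ \emph{shallow} if it is within distance $2r+1$ of a vertex of
$S$, and \emph{deep} otherwise. Both $f$ and $n^{3/4}$ are at most
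$\Delta^{-C/4}n$, so the number of shallow vertices, including those of $S$,
is at most
\begin{equation}\label{e:shallow}
 \Delta^{2r+2}|S|\le3\Delta^{2r+3}(f+n^{3/4})
 \le6\Delta^{2r+3-C/4}n\le\eps^2n.
\end{equation}

Let $T_1,\dots,T_k$ be the components of $Q-S$, and put
$m_i\deq n-|S|-|T_1|-\dots-|T_i|$. Let $t$ be the largest index with
$m_t\ge\eps n$, so $m_t\le\eps n+n^{1/4}\le2\eps n$. The forest
$F\deq T_1\cup\dots\cup T_t$ has at least $(1-3\eps)n$ vertices. Its average
degree is less than two, so at least a third of its vertices have degree at
most two in~$F$. Discard the shallow ones, and keep the larger colour class
of the rest in a proper $2$-colouring of~$F$. This gives an independent set
$Y\subseteq V(F)$ of at least $n/7$ deep vertices. Being deep, they have no
neighbours outside $F$, and so they have degree at most two in~$Q$.

\subsection{Embedding}

Let $\varphi$ be a partial embedding of $Q$ in $G$, let $N,N'$ be
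neighbourhoods in $G$, and let $v\in V(G)$. A vertex $y\in Y$, embedded
together with its neighbours, is an \emph{$(N,N',v)$-switch} if
\[
 \varphi(y)\in N\cap N',\qquad
 \varphi\bigl(N_Q^+(y)\bigr)\subseteq N_G^+(v)\qquad\text{and}\qquad
 \varphi\bigl(N_Q^-(y)\bigr)\subseteq N_G^-(v).
\]
If $v$ is unused, we may then move $y$ to $v$ and so vacate a vertex of
$N\cap N'$.

\begin{claim}\label{c:embed}
There is an embedding $\varphi$ of $Q[S\cup V(F)]$ in $G$ which has more than
$2\eps n$ $(N,N',v)$-switches for every choice of $N$, $N'$ and~$v$.
\end{claim}

Given the claim, we insert the $m_t\le2\eps n$ vertices of
$T_{t+1},\dots,T_k$ one at a time, rooting each tree and treating parents
before children. The next vertex $x$ has no neighbour in $Y$, and has at most
two embedded neighbours: its parent and one vertex of~$S$. So there are
neighbourhoods $N,N'$ such that every vertex of $N\cap N'$ is joined, in the
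required directions, to the images of the embedded neighbours of~$x$. Choose
an unused vertex $v$ of $G$ and an $(N,N',v)$-switch $y$ which has not yet
been moved. Move $y$ to $v$, and embed $x$ at the former image of~$y$. The
result is again a partial embedding.

Only vertices of $Y$ ever move, and $Y$ is independent, so a switch remains a
switch until it is itself moved. As we make at most $2\eps n$ moves, a
suitable $y$ is always available. We therefore obtain an embedding of $Q$ in
$G$, and it remains to prove the claim.

\subsection{Proof of Claim~\ref{c:embed}}

Any two neighbourhoods in $G$ share at least $2\alpha n>|S|$ vertices. Since
$Q[S]$ is $2$-degenerate, we can greedily choose an embedding $\varphi$ of
$Q[S]$ in~$G$. Call $U\subseteq V(G)$ \emph{good} if
$|N\cap U|\ge(1/2+\eta)|U|$ for every neighbourhood $N$ in~$G$. The set
$U_0\deq V(G)\setminus\varphi(S)$ is good, since by~\eqref{e:shallow} each
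$N$ satisfies
\begin{equation}\label{e:start}
 |N\cap U_0|/m_0\ge1/2+2\eta-\eps^2.
\end{equation}

For $i=1,\dots,t$, step $i$ of our process is as follows. If $U_{i-1}$ is not
good, stop. Otherwise give each $x\in V(T_i)$ the list
\[
 L(x)\deq
 \begin{cases}
  U_{i-1}\cap N_G^\bullet(\varphi(w))
   &\text{if $x\in N_Q^\bullet(w)$ for some $w\in S$ and
     $\bullet\in\{+,-\}$,}\\
  U_{i-1}&\text{if $x$ has no neighbour in $S$.}
 \end{cases}
\]
This is well defined because $x$ has at most one neighbour in $S$, and every
deep vertex of $T_i$ is free for these lists. We have
$|U_{i-1}|=m_{i-1}\ge\eps n$ and $|T_i|\le n^{1/4}\le m_{i-1}^{1/3}$. So we
may extend $\varphi$ randomly to $T_i$ by Lemma~\ref{l:walk}, with
$D=G[U_{i-1}]$ and $\xi=\eps^2$. The lists ensure that $\varphi$ remains a
partial embedding of~$Q$. Put $U_i\deq U_{i-1}\setminus\varphi(V(T_i))$.

We track two kinds of random variables, which we set to zero if $T_i$ is never
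embedded. The estimates \eqref{e:drift} and~\eqref{e:gain} below hold
whenever the process goes on to embed~$T_i$. First, for each neighbourhood
$N$, let $d_i\deq|N\cap U_i|/m_i$ and
\[
 Z_i\deq\eps n\,(d_{i-1}-d_i)
 =\frac{\eps n}{m_i}\Bigl(\bigl|N\cap\varphi(V(T_i))\bigr|
   -d_{i-1}|T_i|\Bigr).
\]
Let $b_i$ be the number of shallow vertices of~$T_i$. Since $m_i\ge\eps n$,
Lemma~\ref{l:walk}\,\ref{i:uniform} with $A=N\cap U_{i-1}$ gives
\begin{equation}\label{e:drift}
 \bbe_iZ_i\le\eps^2|T_i|+b_i.
\end{equation}
Second, for each triple $(N,N',v)$, let $Z_i'$ be the number of
$(N,N',v)$-switches in~$T_i$. For $y\in Y\cap V(T_i)$, apply
Lemma~\ref{l:walk}\,\ref{i:switch} with $A=N\cap N'\cap U_{i-1}$, and with
$A_z=N_G^\bullet(v)\cap U_{i-1}$ for $z\in N_Q^\bullet(y)$. These sets are
large enough because $U_{i-1}$ is good. Hence
\begin{equation}\label{e:gain}
 \bbe_iZ_i'\ge(\eta^5-\eps^2)\,|Y\cap V(T_i)|.
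\end{equation}

We have defined at most $6n^3$ sequences. Each has $t\le n$ terms, and its
$i$th term has absolute value at most $|T_i|\le n^{1/4}$. By
Theorem~\ref{t:azuma}, with probability at least
$1-12n^4\exp(-\eps^4\sqrt n/8)>0$, every partial sum of every sequence is
within $\eps^2n$ of the corresponding sum of conditional expectations. Fix
such an outcome.

If $T_1,\dots,T_j$ have been embedded, then \eqref{e:shallow}
and~\eqref{e:drift} show that, for each neighbourhood $N$,
\[
 \eps n\,(d_0-d_j)=\sum_{i\le j}Z_i
 \le\eps^2n+\sum_{i\le j}\bigl(\eps^2|T_i|+b_i\bigr)\le3\eps^2n.
\]
By~\eqref{e:start} we get $d_j\ge d_0-3\eps\ge1/2+\eta$, so $U_j$ is good.
Thus the process never stops early, and it embeds all of~$F$. Finally,
by~\eqref{e:gain}, for each triple $(N,N',v)$ the number of
$(N,N',v)$-switches is
\[
 \sum_{i\le t}Z_i'\ge(\eta^5-\eps^2)\frac n7-\eps^2n>2\eps n.
\]
This proves Claim~\ref{c:embed}, and with it Theorems~\ref{t:MN}
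and~\ref{t:main}.\qed

\end{document}
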